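\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\Real}{\mathbb R}
\newcommand{\xX}{\mathbf{x}}
\newcommand{\tT}{\mathbf{T}}

\title[Shrinking Networks of Density at Most Two]{Classification of Self-Shrinking Planar Networks of Gaussian Density at Most Two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We show that a regular shrinker of the planar network flow with Gaussian density at most two is a line, a triod, a circle, the Brakke spoon or the lens. No assumption is made on the topology of the network.
\end{abstract}
\maketitle

\section{Introduction}
A \emph{regular shrinker} is a connected, closed set $\Gamma\subset\Real^2$ made of finitely many smooth embedded curves, its \emph{edges}, so that every endpoint of an edge is a \emph{junction} where three edges meet at $120^\circ$, the edges are otherwise disjoint, and the curvature vector of each edge is $-\xX^\perp$. Equivalently, $\{\sqrt{-2t}\,\Gamma\}_{t<0}$ solves the network flow. Its \emph{Gaussian density} is
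$$
\Theta[\Gamma]=\frac{1}{\sqrt{2\pi}}\int_\Gamma e^{-\frac{|\xX|^2}{2}}\,ds.
$$
This is also its entropy in the sense of Colding-Minicozzi \cite{CM}. By Huisken's monotonicity formula \cite{Huisken}, it determines which flows can have $\Gamma$ as a singularity model. A line has density $1$, the standard triod has density $\frac32$ and the unit circle has density $\sqrt{2\pi/e}$.

The classification of regular shrinkers is a basic open problem for the network flow; see \cite[Section 8]{MNPS} and \cite{MNP}. Progress has come one topological type at a time. Abresch-Langer \cite{AL} treated curves, Chen-Guo \cite{ChenGuo} treated networks with one bounded region (cf. \cite{Lens}), Baldi-Haus-Mantegazza \cite{BHM} ruled out theta-shaped networks, and Chang-Lue \cite{ChangLue} treated networks with two bounded regions. Without topological hypotheses, it is known that only the line and the triod have density below that of the circle \cite{INS, MNPS}. In Ilmanen's numerically computed collection of shrinkers \cite[Appendix]{MNPS}, just two further examples have density below two. These are the Brakke spoon \cite{Brakke}, of density about $1.70$, and the lens, of density about $1.79$. The value two is the natural threshold, as it is where multiplicities and quadruple points first become possible.

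We prove that nothing is missing from this part of the list.
\begin{thm}\label{MainThm}
If $\Gamma$ is a regular shrinker with $\Theta[\Gamma]\leq 2$, then, up to a rotation, $\Gamma$ is a line, the standard triod, the unit circle, the Brakke spoon or the lens.
\end{thm}

The main difficulty is that $\Gamma$ may have any number of regions, so that one cannot solve the closing conditions for its edges case by case. We show instead that the bounded regions fill out a star-shaped domain and compare its boundary with the unit circle. The comparison uses a function on the phase space of the shrinker equation that acts as a calibration along each edge and jumps by a definite amount at the junctions. This gives the following estimate.
\begin{thm}\label{RegionThm}
Let $\Gamma$ be a regular shrinker with at least one bounded region. If $n$ is the number of junctions at which all but one of the three adjacent sectors lie in bounded regions, then
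$$
\Theta[\Gamma]\geq\sqrt{2\pi/e}+0.16\,n.
$$
Moreover, if $\Gamma$ has at least two bounded regions, then $\Theta[\Gamma]>2$.
\end{thm}

Finally, below density two neither regularity nor finiteness needs to be assumed.
\begin{thm}\label{VarifoldThm}
If $V$ is a non-zero integral one-varifold in $\Real^2$ with generalized curvature $-\xX^\perp$ and $\Theta[V]<2$, then $V$ is one of the five networks of Theorem \ref{MainThm}, with multiplicity one.
\end{thm}
In particular, this lists the possible tangent flows, at negative times, of any integral Brakke flow of curves in the plane at a point of density less than two. After taking products with $\Real^{k-1}$, it does the same for those tangent flows of integral Brakke flows of hypersurfaces in $\Real^{k+1}$ that have density less than two and split off $\Real^{k-1}$.

\begin{rem}
The numerical densities quoted above are not used in the proofs, and we do not rederive them. We also do not classify the shrinkers of density greater than two.
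\end{rem}

\section{Notation}
Let $(r,\theta)$ be polar coordinates and write $v=r^2$. Set
$$
\rho(r)=re^{-r^2/2},\qquad \delta(r)=\int_0^re^{-t^2/2}\,dt,\qquad q(r)=\rho(r)+(r^2-1)\delta(r),
$$
and
$$
m=\max\rho=\rho(1)=e^{-1/2}=0.60653\ldots,\qquad D=\delta(\infty)=\sqrt{\pi/2}=1.25331\ldots.
$$
We will use that $\delta(1)>0.85$, $\delta(\sqrt2)<1.0562$ and $\delta(\frac32)<1.0859$. Observe that $q(0)=0$, $q(1)=m$ and $dq/dv=\delta$. As $\delta(r)/r$ is decreasing, so is $q/r^3$, and hence
\begin{equation}\label{qEqn}
q\geq mr^3\quad\mbox{for } r\leq1.
\end{equation}

For a curve or network $\gamma$, define its \emph{length} and \emph{energy} by
$$
L[\gamma]=\int_\gamma e^{-r^2/2}\,ds,\qquad E[\gamma]=\int_\gamma \frac{q}{r^3}\,|\xX^\perp|^2\,ds\geq0.
$$
Thus, $\Theta>2$ exactly when $L>4D=5.01325\ldots$. The unit circle has $L=2\pi m=3.81094\ldots$.

Consider an oriented solution of the shrinker equation with unit tangent $\tT$. Its signed curvature is $\kappa=\xX\times\tT$, and $c=\kappa e^{-r^2/2}$ is constant. If $c=0$, the curve lies on a line through the origin, and we call it \emph{radial}. Otherwise, after possibly reversing the orientation, $c>0$, and we call the curve an \emph{arc}. On an arc, the angle $\psi\in(0,\pi)$ from $\xX$ to $\tT$ satisfies
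\begin{equation}\label{ODEEqn}
\rho\sin\psi=c,\qquad \frac{dr}{d\theta}=r\cot\psi,\qquad\frac{d\psi}{d\theta}=v-1,\qquad \kappa\,ds=v\,d\theta.
\end{equation}
In particular, arcs are bounded, and the pair $(r,\psi)$ determines the solution up to rotation. We write $\Delta\theta$ for the change in $\theta$ along an arc and say that an arc is \emph{rising} if $r$ increases along it.

On an arc, the integrands of $L$ and $E$ are $(\rho/\sin\psi)\,d\theta$ and $q\sin\psi\,d\theta$. Hence, by \eqref{ODEEqn},
\begin{equation}\label{EdgeEqn}
L[\gamma]=E[\gamma]+\delta(r)\cos\psi\,\Big|_{\mathrm{start}}^{\mathrm{end}}.
\end{equation}
This also holds for radial curves. When it is summed over the edges of a regular shrinker $\Gamma$, the terms at each junction cancel. Therefore, if $\Gamma$ has $h$ ends, then
\begin{equation}\label{LengthEqn}
L[\Gamma]=E[\Gamma]+hD.
\end{equation}

If $c=m$, an arc lies on the unit circle. If $0<c<m$, then $r$ oscillates between the two roots $r_-(c)<1<r_+(c)$ of $\rho=c$, and the complete solution is symmetric under reflection about each extremum of $r$. Let $\tau(c)$ and $\ell(c)$ be the values of $\Delta\theta$ and of $L=E$ between consecutive extrema. By Abresch-Langer \cite{AL}, $\tau$ is strictly increasing, with $\tau(0^+)=\pi/2$ and $\tau(m^-)=\pi/\sqrt2$.

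On a rising arc,
\begin{equation}\label{ActionEqn}
L=c\,\Delta\theta+\int\sqrt{\rho^2-c^2}\,\frac{dr}{r},\qquad \Delta\theta=\int\frac{c}{\sqrt{\rho^2-c^2}}\,\frac{dr}{r}.
\end{equation}
It follows that $\ell-c\tau$ has derivative $-\tau$. It tends to $D$ as $c\to0$ and to $0$ as $c\to m$. Hence,
\begin{equation}\label{ALEqn}
\ell(c)-D=\int_0^c(\tau(c)-\tau(t))\,dt>0,\qquad \ell(c)-m\tau(c)=\int_c^m(\tau(t)-\tau(c))\,dt>0.
\end{equation}

\section{A Calibration for Abresch-Langer Arcs}
We define a function $f$ on $(0,\infty)\times(0,\pi)$. First suppose $\psi<\pi/2$.
\begin{itemize}
\item If $r\leq1$, let $f(r,\psi)=m\Delta\theta-E$, computed on the rising arc that starts at a minimum of the radius and ends at $(r,\psi)$.
\item If $r>1$, let $f(r,\psi)=E-m\Delta\theta$, computed on the rising arc that starts at $(r,\psi)$ and ends at a maximum of the radius.
\end{itemize}
Extend this by $f(r,\pi/2)=0$ and $f(r,\pi-\psi)=-f(r,\psi)$.

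\begin{lem}\label{CalibLem}
On every arc, $E-m\Delta\theta\geq f(\mathrm{start})-f(\mathrm{end})$.
\end{lem}
\begin{proof}
Both sides vanish on the unit circle. Any other arc may be cut at the extrema of $r$, and so, by symmetry, we may assume it is rising. By definition, equality holds within $\{r\leq1\}$ and within $\{r>1\}$. On crossing $r=1$, the function $f$ jumps upward by $\ell-m\tau$, which is positive by \eqref{ALEqn}.
\end{proof}

Although $f$ is not elementary, it admits simple bounds.
\begin{lem}\label{BoundLem}
For $\psi\in(0,\pi/2]$ the following hold:
\begin{enumerate}
\item $f(r,\psi)$ is non-decreasing in $r$ and $m(\frac\pi2-\psi)\leq f\leq D\cos\psi$;
\item If $r\leq1$, then $f\leq m(\frac\pi2-\psi)+\frac{mr^2}{1+r}\cos\psi$;
\item If $r\geq\sqrt2$ and $\psi\geq\pi/3$, then $f\leq\delta(r)\cos\psi$;
\item If $r\geq\sqrt2$, then $f\geq b(r)\cos\psi$, where $b(r)=D-\frac{9}{20r}$.
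\end{enumerate}
\end{lem}
\begin{proof}
We may assume $\psi<\pi/2$. Parametrize the arc that defines $f(r,\psi)$ by its angle $\sigma\in(\psi,\frac\pi2)$. In both cases, \eqref{ODEEqn} gives
$$
f(r,\psi)=\int_\psi^{\pi/2}I(v(\sigma),\sigma)\,d\sigma,\quad\mbox{where } I=\frac{q\sin\sigma-m}{v-1}\mbox{ and } \frac{\partial I}{\partial v}=\frac{m-\rho\sin\sigma}{(v-1)^2}\geq0.
$$
For fixed $\psi$ and $\sigma$, the value $v(\sigma)$ increases with $r$, both on $(0,1]$ and on $(1,\infty)$. As $f$ jumps upward at $r=1$, it is non-decreasing in $r$. Since $I=m$ at $v=0$ and $I\to D\sin\sigma$ as $v\to\infty$, (1) follows.

For (2), let $t=\xX\cdot\tT$. Then $dt=(1-\kappa^2)\,ds$, and $t$ runs from $0$ to $r\cos\psi$ along the arc. By \eqref{ODEEqn} and \eqref{qEqn},
$$
f-m\left(\frac\pi2-\psi\right)=m\int\kappa\,ds-E\leq m\int\kappa(1-\kappa)\,ds=m\int\frac{\kappa}{1+\kappa}\,dt.
$$
As $\kappa\leq r$, this proves (2).

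In case (3), $\rho/\sin\psi\leq\frac{2}{\sqrt3}\rho(\sqrt2)<m$ along the whole arc. Thus $L\leq m\Delta\theta$, and the claim follows from \eqref{EdgeEqn}.

For (4), set $B=rb'=\frac{9}{20r}$ and $P=q-(v-1)b$. Along an arc,
$$
q\sin\psi+\frac{d}{d\theta}(b\cos\psi)=(P-B)\sin\psi+\frac{B}{\sin\psi}.
$$
It suffices to show that the right hand side is at least $m$ when $v\geq2$. Differentiation verifies the bound $D-\delta\leq\frac{v+2}{r(v+3)}e^{-v/2}$. Therefore, for $v\geq2$,
$$
r(P-B)\geq\frac{2v+2}{v+3}\,e^{-v/2}+\frac{9}{20}(v-2)\geq\frac65e^{-v/2}+\frac9{20}(v-2)>0.
$$
Hence,
$$
v\left(4B(P-B)-m^2\right)\geq 2.16\,e^{-v/2}+0.81\,(v-2)-\frac ve.
$$
The last expression is positive at $v=2$, and its derivative is at least $0.81-2.08/e>0$ for $v\geq 2$. Thus $4B(P-B)\geq m^2$, and the arithmetic-geometric mean inequality completes the proof.
\end{proof}

For $\psi<\pi/2$, let $X(r,\psi)$ be the energy of the rising arc from a minimum of the radius to $(r,\psi)$.
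\begin{lem}\label{HalfArcLem}
If $r\leq1$ and $c=\rho(r)\sin\psi$, then
\begin{equation}\label{InnerEqn}
X(r,\psi)\geq m\,r\cos\psi\,\frac{c^2}{1-2c^2}.
\end{equation}
If $\psi\leq\pi/3$, then $X(r,\psi)\geq0.37\,(1-\cos\psi)$ for $r\geq1$, and $X(r,\psi)\geq0.45\,(1-\cos\psi)$ for $r\geq\sqrt2$.
\end{lem}
\begin{proof}
Within the unit disk, $\kappa^2=c^2e^v\geq c^2(1+\kappa^2)$, and so $\frac{\kappa^2}{1-\kappa^2}\geq\frac{c^2}{1-2c^2}$. With $t$ as above, \eqref{qEqn} gives $X\geq m\int\frac{\kappa^2}{1-\kappa^2}\,dt$. This proves \eqref{InnerEqn}.

Now suppose $r\geq1$ and let $w=\cos\psi\geq\frac12$. Let $u\geq w$ be the cosine of the angle at which the arc crosses the unit circle, so $c^2=(1-u^2)/e$. By \eqref{InnerEqn}, the part of the arc inside the unit disk has energy at least
$$
\frac{mu(1-u^2)}{e-2+2u^2}\geq0.37\,(1-u).
$$
Indeed, $mu(1+u)-0.37\,(e-2+2u^2)$ is increasing on $[\frac12,1]$ and positive at $\frac12$. Outside the unit disk $q\geq\delta(1)(v-1)$, and so, by \eqref{ODEEqn}, the rest of the arc has energy at least $0.85\,(u-w)$. Hence,
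$$
X\geq0.37\,(1-w)+0.48\,(u-w).
$$
If $r\geq\sqrt2$, then $1-u^2\leq\frac2e(1-w^2)$. This gives $u-w\geq(1-\frac2e)(1-w)$, from which the last claim follows.
\end{proof}

The following estimate measures the jump of $f$ at a reentrant corner.
\begin{prop}\label{JumpProp}
For $r>0$ and $\alpha\in(0,\pi/3]$, let $G=f(r,\alpha)-f(r,\alpha+\frac\pi3)$. Then $G>0.409$. Furthermore, $G>0.603$ if $\alpha\geq\pi/6$, and
$$
G+X\left(r,\tfrac\pi3-\alpha\right)>0.603\quad\mbox{if }\alpha<\pi/6.
$$
\end{prop}
\begin{proof}
If $\alpha\geq\pi/6$, then Lemma \ref{BoundLem}(1) gives
$$
G=f(r,\alpha)+f\left(r,\tfrac{2\pi}3-\alpha\right)\geq\frac{m\pi}{3}>0.635.
$$
From now on, assume $\alpha<\pi/6$. Write $u=\cos(\alpha+\frac\pi3)<\frac12$ and $X=X(r,\frac\pi3-\alpha)$.

First suppose $r\leq1$. By Lemma \ref{BoundLem}(1) and (2),
$$
G\geq\frac{m\pi}{3}-\frac{mr^2u}{1+r}\geq\frac{m\pi}{3}-\frac m4>0.48.
$$
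If $r\leq\frac38$, the same bound gives $G>0.603$. For $\frac38\leq r\leq1$, we use that $\sin^2(\frac\pi3-\alpha)\geq\frac32u$. This holds because the two sides agree at $\alpha=0$ and their difference is increasing. Set
$$
y=\frac32u\rho(r)^2,\qquad A=\frac{2e^{r^2}}{3(1+r)},\qquad B=\frac r2,
$$
and note that $A\geq B$. By \eqref{InnerEqn} and $\cos(\frac\pi3-\alpha)\geq\frac12$,
$$
\frac{mr^2u}{1+r}-X\leq m\left(Ay-\frac{By}{1-2y}\right)\leq\frac m2\left(\sqrt A-\sqrt B\right)^2.
$$
The function $\sqrt A-\sqrt B$ is convex in $r$ and is less than $0.315$ at $r=\frac38$ and at $r=1$. Hence, $G+X>0.635-0.031>0.603$.

Next suppose $r>1$. We claim that
\begin{equation}\label{OuterEqn}
G\geq m\left(\frac\pi2-\alpha\right)-K\cos\left(\alpha+\frac\pi3\right),\quad\mbox{where } K=\begin{cases}1.0562& r\leq\sqrt2,\\ 1.0859& r>\sqrt2.\end{cases}
\end{equation}
For $r\leq\frac32$, this follows from Lemma \ref{BoundLem}(1) and (3). For $r\geq\frac32$, parts (3) and (4) give
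$$
G\geq b\cos\alpha-\delta\cos\left(\alpha+\frac\pi3\right)=\left(b-\frac\delta2\right)\cos\alpha+\frac{\sqrt3}{2}\,\delta\sin\alpha.
$$
The right hand side is increasing in $r$, because $r^2e^{-r^2/2}\leq\frac2e<\frac9{10}$. We may therefore evaluate it at $r=\frac32$. Since $b(\frac32)=D-0.3>m\pi/2$ and $\frac\pi2\cos\alpha\geq\frac\pi2-\alpha$, the claim follows.

The right hand side of \eqref{OuterEqn} is increasing in $\alpha$, so $G\geq m\pi/2-K/2>0.409$. Moreover, by Lemma \ref{HalfArcLem},
$$
G+X\geq N(\alpha)=m\left(\frac\pi2-\alpha\right)-K\cos\left(\alpha+\frac\pi3\right)+\mu\left(1-\cos\left(\frac\pi3-\alpha\right)\right),
$$
where $\mu=0.37$ if $r\leq\sqrt2$ and $\mu=0.45$ otherwise. The function $N$ is convex on $[0,\frac\pi6]$. In the first case, $N(0)>0.6096$ and $N'(0)>-0.0123$. In the second, $N(0)>0.6347$ and $N'(0)>-0.056$. In both cases, $N(\alpha)\geq N(0)+\alpha N'(0)>0.603$.
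\end{proof}

\section{Proof of Theorem \ref{RegionThm}}
We first determine the coarse shape of a regular shrinker.
\begin{lem}\label{StarLem}
Let $\Gamma$ be a regular shrinker. If $\Gamma$ has no bounded region, then it is a line or a standard triod. Otherwise, the closures of the bounded regions fill out a closed disk $U$ with the origin in its interior, and $\partial U$, oriented counterclockwise, is a radial graph made of arcs. The edges of $\Gamma$ that are not contained in $U$ are radial half-lines that start on $\partial U$.
\end{lem}
\begin{proof}
At a junction, the constants $c$ of the three outgoing edges sum to zero. Hence, there is a function $p$, constant on each region, so that $c=p_{\mathrm{left}}-p_{\mathrm{right}}$ on every oriented edge. Unbounded edges are radial, so we may normalize $p$ to vanish on all unbounded regions.

Three radial edges can meet only at the origin. If there is no bounded region, then every edge is radial, and the first claim follows.

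Otherwise, let $\Omega$ be a bounded region on which $p$ is least among the bounded regions. If $p\leq0$ on $\Omega$, then $c\leq0$ along the positively oriented boundary of $\Omega$. This is impossible, as $\int_{\partial\Omega}\xX\times\tT\,ds$ is twice the area of $\Omega$. Thus $p>0$ on every bounded region.

It follows that $c>0$ on each edge that has a bounded region on its left and an unbounded one on its right. These edges form disjoint embedded closed curves along which $\theta$ is strictly increasing. Each of these curves is therefore a radial graph about the origin. No two of them can be nested, as each is adjacent to an unbounded region, and so there is just one. Finally, an edge outside this curve has $p=0$ on both sides and so is radial, and no junction lies outside the curve.
\end{proof}

For the rest of this section, assume that $\Gamma$ has a bounded region. Let $\Gamma'$ be the union of the edges that meet the interior of $U$.

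There are two kinds of junctions on $\partial U$. At the foot of each of the $h$ half-lines, $\psi$ jumps from $\pi/3$ to $2\pi/3$. At each of the other $n$ junctions, which we call \emph{reentrant}, an edge of $\Gamma'$ ends and $\psi$ drops by $\pi/3$. Reflection replaces the incoming angle $\psi$ at a reentrant junction by $\frac{4\pi}{3}-\psi$ and does not change the jump of $f$. Hence, the jump of $f$ at the $i$-th reentrant junction is
$$
G_i=f(r_i,\alpha_i)-f\left(r_i,\alpha_i+\tfrac\pi3\right)\quad\mbox{for some }\alpha_i\in(0,\tfrac\pi3].
$$
The edge of $\Gamma'$ arrives at this junction at angle $\frac\pi3-\alpha_i$ to the outward radial direction.

Summing Lemma \ref{CalibLem} over the edges of $\partial U$ shows that $E[\partial U]-2\pi m$ is at least the sum of the jumps of $f$. At the foot of a half-line, the jump is $-2f(r,\frac\pi3)\geq-D$ by Lemma \ref{BoundLem}(1). Combining this with \eqref{LengthEqn} gives
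\begin{equation}\label{MainEqn}
L[\Gamma]\geq2\pi m+\sum_{i=1}^nG_i+E[\Gamma'].
\end{equation}

We will also need a bound for cycles that do not necessarily surround the origin.
\begin{lem}\label{CycleLem}
If $C\subset\Gamma$ is a simple closed curve with $j$ convex corners, then $E[C]\geq2\pi m-jD$.
\end{lem}
\begin{proof}
Let $g=f-m(\frac\pi2-\psi)$. On an arc, $\int\kappa\,ds=\Delta\theta+\Delta\psi$, and so Lemma \ref{CalibLem} gives
$$
m\int\kappa\,ds\leq E+g(\mathrm{end})-g(\mathrm{start}).
$$
As $g(r,\pi-\psi)=-g(r,\psi)$, each endpoint contributes $g(r,\psi)$, where $\psi$ is now measured using the tangent that points toward that endpoint. Let $u=\cos\psi$. By Lemma \ref{BoundLem}(1), this contribution is at most $Du^+-m\arcsin u^+$, where $u^+=\max\{u,0\}$.

The three values of $u$ at a junction sum to zero, so any two of them satisfy $z=u_1^++u_2^+\leq1$. Hence, a corner of $C$ contributes at most
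$$
Dz-2m\arcsin\frac z2\leq D-\frac{m\pi}{3}.
$$
Orient $C$ counterclockwise and let $j'$ be its number of concave corners. Summing over the edges on which $\kappa>0$, we obtain
$$
m\left(2\pi-(j-j')\frac\pi3\right)=m\int_C\kappa\,ds\leq E[C]+(j+j')\left(D-\frac{m\pi}3\right).
$$
The lemma follows, since $2\pi m/3>D$.
\end{proof}

\begin{proof}(of Theorem \ref{RegionThm})
The first claim follows from \eqref{MainEqn} and Proposition \ref{JumpProp}, as $0.409>0.16\sqrt{2\pi}$. For the second, suppose there are at least two bounded regions, so that $\Gamma'$ is non-empty. As $4D-2\pi m<1.203$, it suffices to show that
$$
\sum_{i=1}^nG_i+E[\Gamma']\geq1.203.
$$
If $n\geq3$, this follows from $G_i>0.409$. So assume $n\leq2$. The graph $\Gamma'$ has degree one at the $n$ reentrant junctions and degree three at all its other vertices.

Suppose $\Gamma'$ contains a cycle. Two cycles that meet must share an edge, so the outermost cycles of $\Gamma'$ bound disjoint closed disks. Collapsing these disks to points leaves a forest. If each collapsed disk had degree at least three, then this forest would have at least three leaves, all of them reentrant junctions. Hence, some outermost cycle $C$ has at most two edges leaving it on the outside. That is, $C$ has at most two convex corners. By Lemma \ref{CycleLem},
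$$
E[\Gamma']\geq2\pi m-2D>1.3.
$$

Suppose instead that $\Gamma'$ is a forest. Then $n=2$ and $\Gamma'$ is a single edge. This edge arrives at both of its endpoints with $r$ increasing. If $\alpha_i<\pi/6$, then it is not radial, and its portion from the last minimum of $r$ to the $i$-th endpoint has energy $X(r_i,\frac\pi3-\alpha_i)$. The portions for the two endpoints do not overlap. Hence, by Proposition \ref{JumpProp},
$$
G_1+G_2+E[\Gamma']>1.206,
$$
which completes the proof.
\end{proof}

\section{Proof of Theorem \ref{MainThm}}
It remains to estimate the densities of the shrinkers with one bounded region. We use the following part of their classification, due to Chen-Guo \cite{ChenGuo}; see also \cite{Lens, MNP, MNPS}.
\begin{thm}\label{ChenGuoThm}
Up to rotation, the regular shrinkers with one bounded region and at most three half-lines are as follows. The unit circle has no half-line and the Brakke spoon has one. Exactly two have two half-lines, namely the lens, which is symmetric about two perpendicular axes, and the fish. Exactly two have three half-lines, namely the three-ray star and the rocket.
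\end{thm}

Let $\Gamma$ have one bounded region and $h\geq1$ half-lines. Then $\Gamma'$ is empty and all edges of $\partial U$ have the same constant $c$. As $\psi=\pi/3$ on arrival at a junction, $c\leq c_*=\frac{\sqrt3}{2}m$, and the junctions lie at the roots $r_{\mathrm{in}}\leq1\leq r_{\mathrm{out}}$ of $\rho=2c/\sqrt3$.

Cutting $\partial U$ at the minima of $r$ divides it into symmetric \emph{blocks} of three types:
\begin{itemize}
\item An \emph{inner} block has a junction at $r_{\mathrm{in}}$ and spans an angle $\omega_1(c)$;
\item An \emph{outer} block has a junction at $r_{\mathrm{out}}$ and spans an angle $\omega_2(c)<2\tau(c)$;
\item A \emph{smooth} block has no junction, spans the angle $2\tau(c)\in(\pi,\sqrt2\pi)$, and has energy $2\ell(c)>2D$.
\end{itemize}
Conversely, blocks whose angles sum to $2\pi$ may be joined to give a regular shrinker with one bounded region. The angles are continuous on $(0,c_*]$, and $\omega_1(c_*)=\omega_2(c_*)$.

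\begin{lem}\label{AngleLem}
The function $\omega_1$ is increasing, $\omega_1(0^+)=\pi/3$, and $\omega_1(0.495)<2\pi/3<\omega_1(c_*)$.
\end{lem}
\begin{proof}
By \eqref{ODEEqn}, $\omega_1$ is $\pi/3$ times the mean value of $(1-v)^{-1}$ over $\psi\in[\frac\pi3,\frac\pi2]$, where $v\leq1$ solves $ve^{-v}=c^2\csc^2\psi$. This gives the first two claims. By Lagrange inversion,
$$
(1-v)^{-1}=\sum_{k\geq0}\frac{k^k}{k!}\,(c\csc\psi)^{2k},
$$
which is convex in $\psi$. When $c=0.495$, one has $v<0.59$ at $\psi=\frac\pi3$ and $v<0.35$ at $\psi=\frac\pi2$. By the trapezoid rule, the mean value is less than $2$. When $c=c_*$, one has $v>0.57$ at $\psi=\frac{3\pi}8$ and $v>0.43$ at $\psi=\frac{11\pi}{24}$. By the midpoint rule on two intervals, the mean value is greater than $2$.
\end{proof}

\begin{proof}(of Theorem \ref{MainThm})
By Lemma \ref{StarLem} and Theorem \ref{RegionThm}, we may assume that $\Gamma$ has exactly one bounded region. If $h\geq4$, then $L>4D$ by \eqref{LengthEqn}. It therefore suffices to show that $L>4D$ for the shrinker with $h=2$ that is not the lens, and for both shrinkers with $h=3$.

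By Lemma \ref{AngleLem}, $2\omega_1+2\tau$ tends to $5\pi/3$ as $c\to0$ and exceeds $2\pi$ at $c_*$. Hence, there is a shrinker with two inner blocks and one smooth block. It is not centrally symmetric, and so it is not the lens. By \eqref{LengthEqn}, it has $L>2\ell+2D>4D$.

In the same way, both $3\omega_1$ and $\omega=2\omega_1+\omega_2$ are less than $2\pi$ for small $c$ and greater than $2\pi$ at $c_*$. Hence, there is a shrinker with three inner blocks and one with two inner blocks and an outer block. By Theorem \ref{ChenGuoThm}, these are the only two with $h=3$. In particular, $\omega=2\pi$ has exactly one root, $c_0$, and $\omega<2\pi$ on $(0,c_0)$.

For the first of these shrinkers, $c>0.495$ by Lemma \ref{AngleLem}. As $\psi$ is periodic, \eqref{ODEEqn} gives $\int_{\partial U}v\,d\theta=2\pi-3\cdot\frac\pi3=\pi$. The function
$$
\frac q\rho=\sum_{k\geq1}\frac{2k}{(2k+1)!!}\,v^k
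$$
is convex in $v$ and exceeds $0.407$ at $v=\frac12$. By Jensen's inequality,
$$
E=c\int_{\partial U}\frac q\rho\,d\theta>2\pi\cdot0.495\cdot0.407>1.26>D.
$$
Hence, $L=E+3D>4D$.

For the second, \eqref{ActionEqn} gives $L=2\pi c_0+\mathcal A(c_0)$, where
$$
\mathcal A(c)=\left(4\int_{r_-}^{r_{\mathrm{in}}}+\,2\int_{r_-}^{r_{\mathrm{out}}}\right)\sqrt{\rho^2-c^2}\,\frac{dr}r+2(D-\delta(r_{\mathrm{in}}))+(D-\delta(r_{\mathrm{out}})).
$$
At a junction, $\sqrt{\rho^2-c^2}/r=\frac12\delta'(r)$. The boundary terms therefore cancel on differentiating, and $\mathcal A'=-\omega$. Moreover, $\mathcal A(0^+)=4D$. Hence,
$$
L=4D+\int_0^{c_0}(2\pi-\omega(c))\,dc>4D,
$$
which proves the theorem.
\end{proof}

\section{Shrinking Varifolds}
We conclude by reducing Theorem \ref{VarifoldThm} to Theorem \ref{MainThm}.
\begin{proof}(of Theorem \ref{VarifoldThm})
The varifold $V$ is stationary for the metric $e^{-|\xX|^2}g_{\Real^2}$. By Allard-Almgren \cite{AA}, it is a locally finite network of geodesics with integer multiplicities. By Huisken's monotonicity formula (cf. \cite[Lemma 7.10]{CM}), the Gaussian length ratios of $V$, at all centers and scales, are at most $\Theta[V]<2$. Hence, every edge has multiplicity one and every singular point is a triple junction with angles of $120^\circ$. Each component has Gaussian density at least one, so the support, $\Gamma$, of $V$ is connected.

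It remains to show that $\Gamma$ has finitely many junctions. Summing \eqref{EdgeEqn} over the part of $\Gamma$ in a large disk gives $E[\Gamma]\leq L[\Gamma]$. As $q\geq\delta(1)(v-1)$ for $v\geq1$, it follows that
\begin{equation}\label{TailEqn}
\int_{\Gamma\cap\{r\geq2\}}\frac{|\xX^\perp|^2}{r}\,ds<\infty.
\end{equation}
Suppose there were junctions $\xX_i$ with $|\xX_i|\to\infty$ and $\xX_i/|\xX_i|\to\mathbf e$. Let $\Gamma_i=|\xX_i|(\Gamma-\xX_i)$. These networks have locally uniformly bounded length and curvature. By \eqref{TailEqn}, both their curvature and $\mathbf e^\perp$ tend to zero in $L^2_{loc}$.

By Allard's compactness theorem \cite{Allard}, a subsequence converges to a stationary integral varifold that is everywhere tangent to $\mathbf e$. That is, the limit is a sum of parallel lines with integer multiplicities. By upper semi-continuity, its density at the origin is at least $\frac32$, and so it is at least $2$. This contradicts the bound on the Gaussian length ratios. Hence, $\Gamma$ is a regular shrinker and Theorem \ref{MainThm} applies.
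\end{proof}

\end{document}
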